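\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\mathsf T}}

\title{A one-page proof that $\lambda_1+\lambda_n=O(n/k^3)$\\ for graphs of odd girth at least $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_k$ be the supremum of $(\lambda_1+\lambda_n)/n$ over graphs with no odd cycle shorter than $k$, where $n$ is the number of vertices and $\lambda_1,\lambda_n$ are the extreme adjacency eigenvalues. Yip proved $\gamma_k=O(k^{-3}\log^3k)$ by approximation theory, and Wang improved this to $O(k^{-3}\log^2k)$. We give a one-page elementary proof that $\gamma_k\le 8\pi^2/(k-1)^3$ for every odd $k\ge3$. Hence $\gamma_k=\Theta(k^{-3})$, which settles the order of magnitude in a problem of Abiad, Taranchuk and van Veluw.
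\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices, with adjacency matrix $A$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Its \emph{odd girth} is the length of its shortest odd cycle, or $\infty$ if it is bipartite. For odd $k\ge3$, let $\gamma_k$ be the supremum of $(\lambda_1+\lambda_n)/n$ over all graphs of odd girth at least $k$.

\paragraph{Previous results.}
Abiad, Taranchuk and van Veluw~\cite{ATV} proved $\gamma_k=O(k^{-1})$ and asked for the asymptotic behaviour of $\gamma_k$. They noted that the cycle $C_k$ gives
\[
\gamma_k\ge\frac2k\Bigl(1-\cos\frac\pi k\Bigr)=\frac{\pi^2-o(1)}{k^3}.
\]
The main theorem of Yip~\cite{Yip} is that $\gamma_k=O(k^{-3}\log^3k)$. The best previous bound we know of is $\gamma_k\le(10/7+o(1))k^{-3}\log^2k$, due to Wang~\cite{Wang}. Wang also proved $(\lambda_1+\lambda_n)/n\le12/((k-1)(k-2)(k-3))$ for \emph{regular} graphs of odd girth $k\ge5$, and left the order of $\gamma_k$ open.

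\paragraph{What is new.}
We give a simpler proof of Yip's theorem, and the proof also removes the logarithms.

\begin{theorem}\label{main}
Let $r\ge1$ be an integer. Every $n$-vertex graph of odd girth at least $2r+1$ satisfies
\[
\frac{\lambda_1+\lambda_n}{n}\le\frac{\pi^2}{r^3}.
\]
That is, $\gamma_k\le8\pi^2/(k-1)^3$ for every odd $k\ge3$. In particular, $\gamma_k=\Theta(k^{-3})$.
\end{theorem}

Yip's proof splits into three ranges of $\lambda_1/n$. It uses a Chebyshev polynomial in one range, and a polynomial built from the large negative eigenvalues in another. Wang's proof is considerably longer: it analyses the extremal solutions of a moment problem through second-order optimality conditions, interpolation and Chebyshev polynomials. Both proofs use only the relations
\[
\sum_i\lambda_i^j=0\quad(j=1,3,\dots,k-2),\qquad \sum_i\lambda_i^2\le n\lambda_1,
\]
and Wang showed that these relations alone cannot give an order better than $k^{-3}\log^2k$.

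Our proof works with the graph itself. We choose weights on the vertices, and then use a test vector built from the distance layers around one vertex. There is no polynomial approximation, no division into ranges and no asymptotic estimate. Besides the Cauchy--Schwarz inequality, we use only two textbook facts:
\begin{itemize}
\item (Perron--Frobenius) $\lambda_1$ has a nonnegative eigenvector, and $\lambda_1+\lambda_n\ge0$;
\item (Rayleigh) $y\T Ay\ge\lambda_n\|y\|^2$ for all $y\in\R^V$.
\end{itemize}

\paragraph{Sources of the ideas.}
Maximising a quadratic form over probability vectors is the method of Motzkin and Straus~\cite{MS}, and Wilf~\cite{Wilf} combined it with the Perron vector. Our key step is to apply it to $A+\lambda_nI$ in place of $A$. Test vectors that are constant on distance layers are standard, as in Nilli's proof of the Alon--Boppana bound~\cite{Nilli}. Our last step is a discrete version of Hardy's proof~\cite{Hardy} of Carlson's inequality. A related $O(n/k^3)$ bound, for the algebraic connectivity of non-bipartite graphs of odd girth at least $k$, is due to Chen, Li and Wang~\cite{CLW}. None of these results is used in the proof.

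\section{The proof}

A \emph{probability vector} is a vector $p\in\R^V$ whose entries are nonnegative and sum to $1$. Sums over $uv\in E$ count each edge once. Theorem~\ref{main} follows at once from two lemmas about the inequality
\begin{equation}\label{star}
c\sum_{u\in V}p_uf_u^2\ \le\ \sum_{uv\in E}p_up_v(f_u+f_v)^2\qquad\text{for all }f\in\R^V.
\end{equation}

\begin{lemma}\label{weights}
Every graph has a probability vector $p$ for which \eqref{star} holds with $c=(\lambda_1+\lambda_n)/n$.
\end{lemma}

\begin{proof}
Put $M=A+\lambda_nI$. Let $p$ maximise $p\T Mp$ over the compact set of probability vectors, and let $m$ be the maximum. Some probability vector $x$ satisfies $Ax=\lambda_1x$, and $\|x\|^2\ge1/n$ by Cauchy--Schwarz. Hence
\[
m\ge x\T Mx=(\lambda_1+\lambda_n)\|x\|^2\ge c.
\]
If $p_u,p_v>0$, we may move a small weight $\varepsilon$, of either sign, from $v$ to $u$. The derivative of $p\T Mp$ at $\varepsilon=0$ is $2(Mp)_u-2(Mp)_v$, and it must vanish. So $Mp$ is constant on the support of $p$, and this constant is $\sum_up_u(Mp)_u=m$.

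Given $f$, put $y_u=p_uf_u$. Expanding the squares and using $y\T Ay\ge\lambda_n\|y\|^2$ gives
\[
\sum_{uv\in E}p_up_v(f_u+f_v)^2
=\sum_up_uf_u^2(Ap)_u+y\T Ay
\ge\sum_up_uf_u^2(Mp)_u
=m\sum_up_uf_u^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{layers}
If $G$ has odd girth at least $2r+1$ and \eqref{star} holds for some probability vector $p$, then $c\le\pi^2/r^3$.
\end{lemma}

\begin{proof}
We may assume $c>0$. Fix a vertex $o$ with $p_o>0$. Let $L_i$ be the set of vertices at distance $i$ from $o$, and let $s_i=\sum_{u\in L_i}p_u$. For $i<r$ there is no edge inside $L_i$, since it would give an odd cycle of length at most $2i+1$.

Given reals $t_0,\dots,t_r$ with $t_r=0$, let $f=(-1)^it_i$ on $L_i$ for $i\le r$, and $f=0$ elsewhere. Only the edges between $L_i$ and $L_{i+1}$ with $i<r$ contribute to \eqref{star}, and for each $i$ their weights $p_up_v$ sum to at most $s_is_{i+1}$. Therefore
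\begin{equation}\label{path}
c\sum_{i=0}^rs_it_i^2\ \le\ \sum_{i=0}^{r-1}s_is_{i+1}(t_i-t_{i+1})^2.
\end{equation}
For $1\le j\le r$, taking $t=(1,\dots,1,0,\dots,0)$ with $j$ ones shows that $s_{j-1}s_j\ge cs_0>0$. We may therefore choose $t$ by
\[
t_r=0,\qquad t_i-t_{i+1}=\frac{h}{\sqrt{s_is_{i+1}}}\quad(0\le i<r),\qquad\text{where }h=\sqrt{c/r}.
\]
The right side of \eqref{path} is then $rh^2=c$, so $\sum_is_it_i^2\le1$. Also $\sum_is_i\le1$. Thus the plane vectors $z_i=\sqrt{s_i}\,(1,t_i)$ satisfy
\[
\sum_{i=0}^{r-1}\|z_i\|\,\|z_{i+1}\|\le\sum_{i=0}^r\|z_i\|^2\le2.
\]
The angle between $z_i$ and $z_{i+1}$ is $\theta_i=\arctan t_i-\arctan t_{i+1}>0$, and these angles sum to $\arctan t_0<\pi/2$. Computing the area of the parallelogram spanned by $z_i$ and $z_{i+1}$ in two ways gives
\[
h=\sqrt{s_is_{i+1}}\,(t_i-t_{i+1})=\|z_i\|\,\|z_{i+1}\|\sin\theta_i\le\|z_i\|\,\|z_{i+1}\|\,\theta_i.
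\]
Take square roots, sum over $i<r$, and apply Cauchy--Schwarz:
\[
r^2h\le\Bigl(\sum_{i=0}^{r-1}\|z_i\|\,\|z_{i+1}\|\Bigr)\Bigl(\sum_{i=0}^{r-1}\theta_i\Bigr)\le2\cdot\frac\pi2=\pi.
\]
Hence $c=rh^2\le\pi^2/r^3$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two by-products}

This section is not needed for Theorem~\ref{main}. The least eigenvalue of the signless Laplacian of $G$ is
\[
q(G)=\min_{f\ne0}\frac{\sum_{uv\in E}(f_u+f_v)^2}{\sum_uf_u^2}.
\]
It equals $\lambda_1+\lambda_n$ for regular graphs, but not in general. Abiad, Kumar and Pragada raised the problem of bounding $q(G)$ for graphs of high odd girth (see the accounts in~\cite{Wang,Zhou}). Lemma~\ref{layers} gives a bound of the right order, as the odd cycles show.

\begin{corollary}
Every $n$-vertex graph $G$ of odd girth at least $2r+1$ satisfies $q(G)\le\pi^2n/r^3$.
\end{corollary}

\begin{proof}
Inequality \eqref{star} holds with $p_u=1/n$ and $c=q(G)/n$. Apply Lemma~\ref{layers}.
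\end{proof}

Lemma~\ref{weights} transfers bounds on $q$ to bounds on $\lambda_1+\lambda_n$.

\begin{corollary}\label{transfer}
If $q(H)\le\alpha|V(H)|$ for every graph $H$ of odd girth at least $k$, then $\gamma_k\le\alpha$.
\end{corollary}

\begin{proof}
Let $G$ have odd girth at least $k$, and take $p$ and $c=(\lambda_1+\lambda_n)/n$ from Lemma~\ref{weights}. For a large integer $N$, form $H$ by replacing each vertex $u$ with an independent set $V_u$ of size $\lceil Np_u\rceil$, and joining $V_u$ completely to $V_v$ whenever $uv\in E$. Closed walks in $H$ project to closed walks in $G$, so $H$ has odd girth at least $k$.

Given $g\in\R^{V(H)}$, let $f_u$ be the value of $g$ at a uniformly random vertex of $V_u$, independently for each $u$. Put $f_u=0$ if $p_u=0$. Taking expectations in \eqref{star} gives
\[
c\sum_{a\in V(H)}w_ag_a^2\le\sum_{ab\in E(H)}w_aw_b(g_a+g_b)^2,
\qquad\text{where }w_a=\frac{p_u}{|V_u|}\text{ for }a\in V_u.
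\]
As $N\to\infty$, we have $|V(H)|=(1+o(1))N$, and $w_a=(1+o(1))/N$ uniformly in $a$. Hence $q(H)\ge(c-o(1))|V(H)|$, and so $c\le\alpha$.
\end{proof}

For triangle-free graphs, Csikv\'ari~\cite{Cs} proved $\gamma_5\le3-2\sqrt2\approx0.1715729$, and Yip~\cite{Yip} lowered this to about $0.1715725$. Yip remarked that the stronger bounds known for $q$ had no counterpart for $\lambda_1+\lambda_n$. Corollary~\ref{transfer} supplies one. Balogh, Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV} proved that $q(H)\le\frac{15}{94}|V(H)|$ for every triangle-free graph $H$, so
\[
\gamma_5\le15/94<0.1596.
\]
A recent preprint of Cai, Chen and Zhang~\cite{CCZ} gives a computer-assisted proof that $q(H)\le\frac7{50}|V(H)|$ for every triangle-free graph $H$. Granting that result, Corollary~\ref{transfer} gives the exact value $\gamma_5=7/50$, since the Higman--Sims graph is triangle-free with $n=100$, $\lambda_1=22$ and $\lambda_n=-8$.

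For large $k$ we now have $\pi^2-o(1)\le k^3\gamma_k\le8\pi^2+o(1)$. We do not determine the asymptotic constant.

\begin{thebibliography}{99}

\bibitem{ATV}
A.~Abiad, V.~Taranchuk and T.~van Veluw, On the sum of the largest and smallest eigenvalues of odd-cycle free graphs, \emph{Electron. J. Combin.} 33(2) (2026), \#P2.31.

\bibitem{BCLNV}
J.~Balogh, F.~C.~Clemen, B.~Lidick\'y, S.~Norin and J.~Volec, The spectrum of triangle-free graphs, \emph{SIAM J. Discrete Math.} 37 (2023), 1173--1179.

\bibitem{CCZ}
D.~Cai, Z.~Chen and X.-D.~Zhang, A sharp bound for the least signless Laplacian eigenvalue of triangle-free graphs, arXiv:2610.14503 (2026).

\bibitem{CLW}
Z.~Chen, C.~Li and Z.~Wang, On the structure of graphs with given odd girth and large algebraic connectivity, arXiv:2608.30799 (2026).

\bibitem{Cs}
P.~Csikv\'ari, Note on the sum of the smallest and largest eigenvalues of a triangle-free graph, arXiv:2205.08873 (2022).

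\bibitem{Hardy}
G.~H.~Hardy, A note on two inequalities, \emph{J. London Math. Soc.} 11 (1936), 167--170.

\bibitem{MS}
T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Nilli}
A.~Nilli, On the second eigenvalue of a graph, \emph{Discrete Math.} 91 (1991), 207--210.

\bibitem{Wang}
C.~Wang, Asymptotic spectral bounds under odd-girth constraints, arXiv:2610.05172 (2026).

\bibitem{Wilf}
H.~S.~Wilf, Spectral bounds for the clique and independence numbers of graphs, \emph{J. Combin. Theory Ser. B} 40 (1986), 113--117.

\bibitem{Yip}
F.~Yip, On the sum of the largest and smallest eigenvalues of graphs with high odd girth, arXiv:2509.06611 (2025).

\bibitem{Zhou}
Q.~Zhou, The least signless Laplacian eigenvalue of $\{C_3,C_5\}$-free graphs, arXiv:2610.00875 (2026).

\end{thebibliography}

\end{document}
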